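# Intersections of fixed subgroups of free groups: the Martino–Ventura conjecture holds exactly in rank at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martino and Ventura conjectured that the subgroup fixed by a family of automorphisms of a free group $F_n$ is the fixed subgroup of a single automorphism, and likewise for endomorphisms. We prove that both conjectures are true for $n\le 4$ and false for every $n\ge 5$. For $n\ge5$, the number of maps needed in the worst case is exactly $\max\{2,\lfloor\log_2(n-2)\rfloor\}$. We also determine this number for fixed subgroups of each given rank.

## 1. Introduction

For a set $S$ of endomorphisms of the free group $F_n$, let $\operatorname{Fix}S$ be the subgroup of elements fixed by every member of $S$. Such a subgroup is called *endo-fixed*, and *auto-fixed* if $S$ consists of automorphisms. It is *1-endo-fixed* or *1-auto-fixed* if $S$ can be taken to have one element.

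The ranks of these subgroups are well understood. Bestvina and Handel [BH] proved that $\operatorname{rk}\operatorname{Fix}\varphi\le n$ for an automorphism $\varphi$. Dicks and Ventura [DV] extended this to families of injective endomorphisms, and Bergman [Be] to all families. The inertia conjecture of [DV] asserts that $\operatorname{rk}(K\cap\operatorname{Fix}S)\le \operatorname{rk}K$ for all $K\le F_n$. Snopce, Tanushevski and Zalesskii [STZ] proved it for $\operatorname{rk}K\le3$, and Antolín and Jaikin-Zapirain [AJ] proved it in general.

A more basic question has remained open: do families produce any fixed subgroups that single maps do not?

**Conjecture** (Martino–Ventura [MV]). Every auto-fixed subgroup of $F_n$ is 1-auto-fixed, and every endo-fixed subgroup is 1-endo-fixed. Equivalently, fixed subgroups of single maps are closed under intersection.

The best previous results are the following.

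* Every auto-fixed (endo-fixed) subgroup is a *free factor* of a 1-auto-fixed (1-endo-fixed) subgroup. In particular, the conjecture holds for fixed subgroups of rank $n$ (Martino–Ventura [MV]).
* The conjecture holds for $n=2$ (Ventura [V1]).
* It holds for automorphisms when $n=3$ (Martino [M]).

The general case is recorded as open in [V2] and [DeV]. We settle it in every rank.

**Theorem A.** *Both parts of the conjecture hold for $n\le4$. For every $n\ge5$ there are $\alpha,\beta\in\operatorname{Aut}(F_n)$ such that $\operatorname{Fix}\alpha\cap\operatorname{Fix}\beta$ is not the fixed subgroup of any endomorphism of $F_n$.*

This is a consequence of an exact formula. For $0\le r\le n$ put
$$
\kappa(n,r)=\begin{cases}1&\text{if } r\le 2\text{ or } r\ge n-1,\\[2pt] \max\{2,\lfloor\log_2(n-r+1)\rfloor\}&\text{if }3\le r\le n-2.\end{cases}
$$

**Theorem B.**

1. *Every auto-fixed subgroup of $F_n$ of rank $r$ is the common fixed subgroup of $\kappa(n,r)$ automorphisms. Every endo-fixed subgroup of rank $r$ is the common fixed subgroup of $\kappa(n,r)$ endomorphisms.*
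2. *If $3\le r\le n-2$, then some auto-fixed subgroup of $F_n$ of rank $r$ is not the common fixed subgroup of fewer than $\kappa(n,r)$ endomorphisms.*

Theorem A follows because $\kappa(n,r)=1$ for $n\le4$, while $\kappa(n,n-2)=2$ for $n\ge5$. Theorem B also shows that the conjecture cannot be repaired by allowing any fixed number of maps.

The lower bounds (Sections 2 and 3) are explicit and elementary. Their starting point is an idea of Ould Houcine and Vallino [OV]: a conjugacy class can determine an element up to inversion without determining it.

The upper bounds (Sections 4 to 7) use the JSJ decomposition relative to the fixed subgroup, as in [GL] and [OV]. Dehn twists reduce the problem to a finite group of automorphisms of one vertex group, and a count on a graph gives the sharp bound.

We write $[g,h]=ghg^{-1}h^{-1}$, $\iota_g$ for conjugation by $g$, and $\sim$ for conjugacy. We use freely that, in a free group, roots are unique, maximal cyclic subgroups are malnormal, and no nontrivial element is conjugate to its inverse.

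## 2. Words that determine their variables up to inversion

Let $F$ be a free group with a basis containing $a$ and $b$, and let $A=\langle a,b\rangle$. Call the other basis letters and their inverses *outer*.

An element is *trim* if its reduced word begins and ends with an outer letter. A *gap* in a reduced word is a nonempty subword in $a^{\pm1},b^{\pm1}$ that is immediately preceded and followed by outer letters. For $g\ne1$, let $\|g\|$ be the length of its cyclic reduction, and let $g^\infty$ be the bi-infinite word obtained by repeating that cyclic reduction. Up to shift, $g^\infty$ depends only on the conjugacy class of $g$.

Fix trim elements $x,y\in F$; when only $x$ is relevant, take $y=x$. Choose $M>2(|x|+|y|)$ and define *constants*
$$c_i=a^{M+i}b\qquad(0\le i\le 8).$$
The elements $c_i^{\pm1}$ are pairwise non-conjugate, and distinct $c_i$ do not commute. No $c_i^{\pm1}$ is conjugate to a subword of $x^{\pm1}$, $x^{\pm2}$, $y^{\pm1}$ or $y^{\pm2}$. Define
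$$
\begin{aligned}
w(X)&=Xc_1X^{-1}c_2Xc_3X^{-1}c_4X,\\
P(X)&=w(X)\,w(X^{-1})^{-1},\\
U(X)&=w(X)\,c_0\,w(X^{-1})\,c_0,\\
W(X,Y)&=[\,P(X)^4,\;c_0P'(Y)^4c_0^{-1}\,],
\end{aligned}
$$
where $P'$ is $P$ with $c_5,\dots,c_8$ in place of $c_1,\dots,c_4$. For $\varepsilon,\delta\in\{\pm1\}$ we have
$$
P(X^{-1})=P(X)^{-1},\qquad U(X^{-1})\sim U(X),\qquad W(X^\varepsilon,Y^\delta)\sim W(X,Y)^{\varepsilon\delta}.\tag{1}
$$
The conjugators are words in $a,b$ and the variables. The last relation holds because inverting one entry of a commutator gives a conjugate of its inverse.

**Proposition 2.1.** *The elements $P(x)$ and $W(x,y)$ are nontrivial, and $P(x)$ is not a proper power. For all $X,Y\in F$:*

*(a) if $P(X)\sim P(x)^{\pm1}$ or $U(X)\sim U(x)$, then $X=x^{\pm1}$;*

*(b) if $W(X,Y)\sim W(x,y)^{\pm1}$, then $X\in\{x,x^{-1}\}$ and $Y\in\{y,y^{-1}\}$.*

We first prove a lemma about commutators.

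**Lemma 2.2.** *Suppose $g,h\in F$ do not commute, and put $C=[g^4,h^4]$. Then every subword of $g^\infty$ of length at most $\|g\|$ occurs in $C^\infty$ or in $(C^{-1})^\infty$. The same holds for $h$.*

*Proof.* Put $\ell=\|g\|$ and $g'=h^4g^{-1}h^{-4}$, so that $g'\ne g^{\pm1}$. Let $L,L'$ be the axes of $g,g'$ in the Cayley tree. They share fewer than $\ell$ edges, since otherwise $g'$ and one of $g^{\pm1}$ would agree at a vertex.

Write $C=ff'$ with $f=g^4$ and $f'=g'^4$. Choose vertices $p\in L$ and $p'\in L'$ at minimal distance. Consider the path made of the geodesics joining successively
$$p,\quad fp,\quad fp',\quad ff'p',\quad ff'p,$$
and concatenate its translates under $\langle C\rangle$. The result consists of segments of length $4\ell$ on the lines $\dots,L,\ fL',\ CL,\ CfL',\dots$, joined by the bridges between consecutive lines.

If $L\cap L'=\emptyset$, there is no backtracking. Otherwise the bridges are trivial, and fewer than $\ell$ edges are cancelled from each end of each segment. In both cases the tightened path is the axis of $C$, and it contains a segment of $L$ of length at least $2\ell$. This proves the claim for $g$. For $h$, use $C^{-1}=[h^4,g^4]$. ∎

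*Proof of Proposition 2.1.* Every $X\notin A$ has a reduced expression $X=\lambda Z\rho$ with $\lambda,\rho\in A$ and $Z$ trim. The element $X^2$ has the same $\lambda$ and $\rho$. Indeed, write $X=ghg^{-1}$ in reduced form with $h$ cyclically reduced. Then $X$ and $X^2$ share the prefix $gh$ and the suffix $hg^{-1}$, and both contain an outer letter. In particular, squares of trim elements are trim.

*Step 1: the right-hand sides.* Let $\Omega$ be any of $(P(x)^{\pm1})^\infty$, $U(x)^\infty$, $(W(x,y)^{\pm1})^\infty$. The definitions display $\Omega$ as an alternating product of constants $c_i^{\pm1}$ and trim blocks $x^{\pm1},x^{\pm2},y^{\pm1},y^{\pm2}$. There is no cancellation between these factors. Hence:

* every gap of $\Omega$ conjugate to $c_i$ is a displayed occurrence of $c_i$;
* every gap $c_2$ is the middle of a subword $c_1x^{-\varepsilon}c_2x^{\varepsilon}c_3$, for some $\varepsilon=\pm1$.

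This description shows that $P(x)$ and $W(x,y)$ are nontrivial. The cyclic word $P(x)$ has exactly one gap $c_1$, so it is not a proper power.

*Step 2: the left-hand sides.* Let $X=\lambda Z\rho\notin A$. When $P(X)$ or $U(X)$ is read cyclically, the powers of $X$ between consecutive constants have exponents in $\{\pm1,\pm2\}$ with alternating signs. Each constant $c$ therefore merges with its neighbours into $\rho c\rho^{-1}$ or $\lambda^{-1}c\lambda$. This element is nontrivial, so there is no further cancellation. Thus $P(X)^\infty$ and $U(X)^\infty$ contain
$$
d_1Z^{-1}d_2Zd_3Z^{-1}d_4,\qquad d_i=\begin{cases}\rho c_i\rho^{-1}&i=1,3,\\ \lambda^{-1}c_i\lambda&i=2,4,\end{cases}
$$
where the reduced forms of the $d_i$ are gaps. Let $\Pi$ be this subword together with the outer letter on each side. In the case of $P$, its length is at most $\|P(X)\|$.

*Step 3: if $\Pi$ occurs in $\Omega$, then $X=x^{\pm1}$.* By Step 1, $d_i=c_i$ for $1\le i\le4$. So $\rho$ commutes with $c_1$ and $c_3$, and $\lambda$ commutes with $c_2$ and $c_4$. Hence $\lambda=\rho=1$ and $X=Z$.

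Compare the ray of $\Omega$ to the right of the gap $d_2$ with the inverse of the ray to its left. These rays begin with $Zc_3$ and $Zc_1^{-1}$. Since $c_3$ and $c_1^{-1}$ have different first letters, the longest common prefix is $Z$. By Step 1 the rays also begin with $x^\varepsilon c_3$ and $x^\varepsilon c_1^{-1}$. Therefore $Z=x^\varepsilon$.

*Step 4: conclusion.* In (a) we have $X\notin A$, because $\Omega$ contains outer letters. So Steps 2 and 3 apply.

In (b), the elements $P(X)$ and $c_0P'(Y)c_0^{-1}$ do not commute. If $X\notin A$, then Lemma 2.2 and Steps 2 and 3 give $X=x^{\pm1}$. If $Y\notin A$, the same argument with $c_5,\dots,c_8$ gives $Y=y^{\pm1}$. So if $X$ or $Y$ were in $A$, the cyclic reduction of $W(X,Y)$ would have fewer outer letters than that of $W(x,y)$. This is impossible. ∎

From now on, whenever we evaluate $P$, $U$ or $W$ at trim elements, the constants in that word are chosen for those elements.

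## 3. The counterexamples

### Rank five

Let $F_5=\langle a,b,x,t,s\rangle$ and put
$$p=P(x),\qquad y=tpt^{-1},\qquad u=sU(y)s^{-1}.$$
The element $y$ is trim. By (1) there is $g\in\langle a,b,y\rangle$ with $U(y^{-1})=g^{-1}U(y)g$. Define automorphisms, fixing the basis letters not mentioned, by
$$\alpha:\ x\mapsto x^{-1},\ s\mapsto sg;\qquad\qquad \beta:\ t\mapsto tp.$$
Then $\alpha(y)=y^{-1}$ and $\beta(y)=y$. Both automorphisms fix $a$, $b$ and $u$.

**Proposition 3.1.** *Let $H=\operatorname{Fix}\alpha\cap\operatorname{Fix}\beta\le F_5$, and let $F=F_5*F'$ with $F'$ free. Every endomorphism $\varphi$ of $F$ that fixes $H$ pointwise fixes an element of $F_5\smallsetminus H$.*

*Proof.* Since $\varphi$ fixes $a,b,u$, we have $U(\varphi(y))\sim U(y)$. By Proposition 2.1(a), $\varphi(y)=y^{\pm1}$. Hence $P(\varphi(x))\sim P(x)^{\pm1}$, and so $\varphi(x)=x^{\pm1}$. If $\varphi(x)=x$ we are done, because $\alpha$ moves $x$.

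Suppose $\varphi(x)=x^{-1}$. Then $\varphi(p)=p^{-1}$, so $\varphi(y)\sim y^{-1}$, which forces $\varphi(y)=y^{-1}$. Therefore $t^{-1}\varphi(t)$ commutes with $p$. As $p$ is not a proper power, $\varphi(t)=tp^j$ for some $j\in\mathbb Z$. The definition of $P$ also gives $\varphi(w(x))=w(x^{-1})=p^{-1}w(x)$. Consequently
$$
\varphi(tp^i)=tp^i\quad\text{if }j=2i,\qquad\qquad \varphi(tp^iw(x))=tp^iw(x)\quad\text{if }j=2i+1.
$$
But $\beta$ moves every element of the coset $t\langle a,b,x\rangle$. ∎

### Examples requiring many maps

**Proposition 3.2.** *Let $k\ge2$ and $n_0=2^k+2$. There is an auto-fixed subgroup $H\le F_{n_0}$ with the following property. If $F=F_{n_0}*F'$ with $F'$ free, then any $k-1$ endomorphisms of $F$ that fix $H$ pointwise have a common fixed element in $F_{n_0}\smallsetminus H$.*

*Proof.* Put $m=2^k-1$. We list the nonzero vectors of $\mathbb F_2^k$ as $v_1,\dots,v_m$ so that:

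* each $v_i$ that is not a standard basis vector has two designated *parents* $v_{i'},v_{i''}$, with $i',i''<i$ and $v_i=v_{i'}+v_{i''}$;
* each $v_i$ with $i<m$ is a parent of some vector.

Such a list exists by induction. Suppose a list for $\mathbb F_2^{k-1}$ ends in $v$. Append $e_k$, then $e_k+v$, then the rest of $e_k+\mathbb F_2^{k-1}$ in any order. Each vector after $e_k$ is the sum of its predecessor and a nonzero vector of $\mathbb F_2^{k-1}$. Take these two as its parents.

Let $F_{n_0}=\langle a,b,t_1,\dots,t_m,s\rangle$. Define trim elements $y_i$, and an element $u$, by
$$
y_i=\begin{cases}t_i&\text{if $v_i$ is a standard basis vector},\\ t_iW(y_{i'},y_{i''})t_i^{-1}&\text{otherwise},\end{cases}\qquad\qquad u=sU(y_m)s^{-1}.
$$

For each character $\chi:\mathbb F_2^k\to\{\pm1\}$ we construct an automorphism $\alpha_\chi$ that fixes $a,b,u$ and satisfies $\alpha_\chi(y_i)=y_i^{\chi(v_i)}$. Define it on $t_1,\dots,t_m,s$ in order. If $v_i$ is a basis vector, send $t_i$ to $t_i^{\chi(v_i)}$. Otherwise (1) provides $g_i\in\langle a,b,t_1,\dots,t_{i-1}\rangle$ with
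$$\alpha_\chi\big(W(y_{i'},y_{i''})\big)=g_i^{-1}W(y_{i'},y_{i''})^{\chi(v_i)}g_i,$$
and we send $t_i$ to $t_ig_i$. Treat $s$ in the same way, using $U(y_m^{\pm1})\sim U(y_m)$. The resulting map is triangular, so it is an automorphism.

Let $H=\bigcap_\chi\operatorname{Fix}\alpha_\chi$. It contains $a,b,u$ and none of the $y_i$.

Let $\varphi$ be an endomorphism of $F$ fixing $a,b,u$. Proposition 2.1(a) gives $\varphi(y_m)=y_m^{\pm1}$. Proposition 2.1(b) and descending induction then give $\varphi(y_i)=y_i^{\varepsilon_i}$ with $\varepsilon_i=\pm1$, for all $i$. If $v_i$ has parents, then (1) gives $\varphi(y_i)\sim y_i^{\varepsilon_{i'}\varepsilon_{i''}}$, so $\varepsilon_i=\varepsilon_{i'}\varepsilon_{i''}$. By ascending induction there is a character $\chi$ with $\varepsilon_i=\chi(v_i)$ for all $i$.

Any $k-1$ characters have some $v_i$ in their common kernel. The corresponding endomorphisms all fix $y_i$. ∎

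## 4. Upper bounds: reductions

We use the following known facts about free groups of finite rank.

* **(F1)** The fixed subgroup of a set of endomorphisms has rank at most that of the ambient group [BH, Be].
* **(F2)** An intersection of retracts is a retract [Be].
* **(F3)** The stable image $\bigcap_j\psi^j(F)$ of an endomorphism $\psi$ is a retract [T].
* **(F4)** The fixed subgroup of a finite group of automorphisms is a free factor [DS]. Such a group is realized by an action on a finite connected graph fixing a base vertex [Cu].
* **(F5)** A finitely generated subgroup $H$ has only finitely many overgroups $K$ such that $H$ lies in no proper free factor of $K$ (Takahasi; see [MVW]).

The results on splittings that we need are stated where they are used.

**Lemma 4.1.** *Let $H\le F_n$, and let $R$ be the smallest retract containing $H$. Every endomorphism $\varphi$ that fixes $H$ pointwise restricts to an automorphism of $R$.*

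*Proof.* The retract $R$ exists by (F2). Let $\pi:F_n\to R$ be a retraction and put $\psi=\pi\varphi|_R$. By (F3), the stable image of $\psi$ is a retract containing $H$, so it equals $R$. Thus $\psi$ is onto, and hence an automorphism.

The map $\varphi\psi^{-1}\pi$ is a retraction onto $\varphi(R)$, and $\varphi(R)\supseteq H$. So $R\le\varphi(R)$. Since $\pi$ is injective on $\varphi(R)$ and $\pi(R)=R$, we get $\varphi(R)=R$. Then $\varphi|_R=\psi$. ∎

We now reduce Theorem B(1) to a special case, using that $\kappa(n,r)$ is nondecreasing in $n$.

By Lemma 4.1, an endo-fixed subgroup $H$ is auto-fixed in $R$, and $\operatorname{rk}R\le n$. For $\theta\in\operatorname{Aut}(R)$, the endomorphism $\theta\pi$ of $F_n$ has fixed subgroup $\operatorname{Fix}\theta$. So it suffices to treat auto-fixed subgroups.

The trivial subgroup is the fixed subgroup of the automorphism inverting every basis letter. A nontrivial cyclic fixed subgroup $\langle h\rangle$ is closed under roots, so it equals $\operatorname{Fix}\iota_h$.

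Finally, write $F_n=F*F'$, where $F$ is the smallest free factor containing $H$. Automorphisms fixing $H$ preserve $F$, so $H$ is auto-fixed in $F$. Extending an automorphism of $F$ by inverting a basis of $F'$ does not change its fixed subgroup.

We may therefore make the following assumption in Sections 5 and 6 and in the proof of Theorem B(1).

> $H$ is a nonabelian auto-fixed subgroup of $F=F_n$ that lies in no proper free factor.

Let $\mathcal A$ be the group of all automorphisms of $F$ that fix $H$ pointwise. Then $H=\operatorname{Fix}\mathcal A$.

## 5. Reduction to a finite group

For an action of $F$ on a tree, $G_x$ denotes the stabilizer of a vertex or edge $x$.

**Lemma 5.1.** *The group $F\rtimes\mathcal A$ acts on a tree $T$, possibly a point, on which $F$ acts minimally, with the following properties.*

*(i) $T$ is bipartite. Vertices of one type have nonabelian stabilizers. Those of the other type, called cyclic vertices, have pairwise distinct maximal cyclic stabilizers.*

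*(ii) Every edge at a cyclic vertex $c$ has stabilizer $G_c$.*

*(iii) $H$ fixes a unique vertex $v$. The group $\mathcal A$ fixes $v$ and has finite image in $\operatorname{Aut}(G_v)$.*

*Proof.* The group $F$ is one-ended relative to the finitely generated subgroup $H$. Guirardel and Levitt [GL, §3] provide the canonical cyclic JSJ tree $T_0$ relative to $H$, which is a tree of cylinders. It is $\mathcal A$-invariant, satisfies (i), has infinite cyclic edge stabilizers, and $H$ is elliptic in it. Each nonabelian vertex is rigid or quadratically hanging.

Since $H$ is nonabelian, it fixes a unique vertex $v_0$, which is therefore fixed by $\mathcal A$. This vertex is rigid, because $H$ meets quadratically hanging vertex groups in cyclic groups. By [GL, Theorem 3.9 and Proposition 4.7], the image of $\mathcal A$ in $\operatorname{Out}(G_{v_0})$ is finite. No nontrivial inner automorphism fixes $H$ pointwise, so the image in $\operatorname{Aut}(G_{v_0})$ is finite too.

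To obtain (ii), we modify $T_0$. For each cyclic vertex $c$ and each $G_c$-orbit $o$ of edges at $c$, add a vertex $(c,o)$ and join it to $c$ by a new edge. Reattach the edges of $o$ to $(c,o)$. Then collapse all the old edges. This construction is $F\rtimes\mathcal A$-equivariant and gives a tree satisfying (i) and (ii).

Let $v$ be the image of $v_0$. Its stabilizer is generated by $G_{v_0}$ and the groups $G_c$ with $c$ adjacent to $v_0$. So it is generated by $G_{v_0}$ and roots of elements of $G_{v_0}$. By uniqueness of roots, an automorphism that is trivial on $G_{v_0}$ is trivial on $G_v$. This gives (iii).

Finally, pass to the minimal $F$-invariant subtree. It contains $v$, because $H$ fixes the projection of $v$ to it. ∎

Put $V=G_v$, and let $Q\le\operatorname{Aut}(V)$ be the finite image of $\mathcal A$. Writing $\operatorname{Fix}_V$ for fixed subgroups in $V$, we have
$$H=\operatorname{Fix}_VQ.$$

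Vertices of $T$ are determined by their stabilizers, and $G_{\varphi x}=\varphi(G_x)$ for $\varphi\in\mathcal A$. By (ii), distinct edges at a cyclic vertex lie in distinct $F$-orbits. Since $F\backslash T$ is finite, cyclic vertices have finite valence. By a *2-path* we mean a geodesic $\gamma=(v,c,w)$ of length two starting at $v$.

**Lemma 5.2.** *There is $\tau\in\mathcal A$, equal to the identity on $V$, with the following property. For every 2-path $\gamma=(v,c,w)$, the restriction of $\tau$ to $G_w$ is conjugation by some $z_\gamma\in G_c\smallsetminus\{1\}$.*

*Proof.* We take a product of Dehn twists. Choose elements $z_e\in G_e$, for all edges $e$, such that $z_{ge}=gz_eg^{-1}$ and distinct edges at a cyclic vertex receive distinct elements. This is possible because those edges lie in distinct orbits and have the same infinite cyclic stabilizer.

For nonabelian vertices $w,w'$ joined by the geodesic with edges $e_1,e_1',\dots,e_j,e_j'$, put
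$$\delta(w,w')=z_{e_1}^{-1}z_{e'_1}\cdots z_{e_j}^{-1}z_{e'_j}.$$
Then $\delta(w,w')\delta(w',w'')=\delta(w,w'')$ and $\delta(gw,gw')=g\delta(w,w')g^{-1}$. It follows that $\tau(g)=\delta(v,gv)\,g$ defines an endomorphism of $F$. Its restriction to $G_w$ is conjugation by $\delta(v,w)$.

By induction on the distance from $v$ to $w$, the image of $\tau$ contains $\delta(v,w)$ and $G_w$. So it contains every element $g=\delta(v,gv)^{-1}\tau(g)$. Thus $\tau$ is onto, and hence an automorphism. Take $z_\gamma=\delta(v,w)$. ∎

In particular, $\tau$ fixes every 2-path.

**Lemma 5.3.** *Let $1\ne z\in F$, and let $\psi\in\operatorname{Aut}(F)$ fix $z$. For all but finitely many $j\in\mathbb Z$, the only maximal cyclic subgroup preserved by $\iota_z^j\psi$ is the one containing $z$.*

*Proof.* The group $\langle z\rangle$ acts properly discontinuously and cocompactly on $\partial F\smallsetminus\partial\langle z\rangle$. Choose a compact set $D$ whose translates cover this space. The homeomorphism induced by $\psi$ preserves the space and commutes with $z$.

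Suppose $\iota_z^j\psi$ preserves another maximal cyclic subgroup. Then its square $\iota_z^{2j}\psi^2$ fixes the endpoints of that subgroup. Translating by a power of $z$, it fixes a point of $D$. Hence $z^{2j}\psi^2(D)\cap D\neq\emptyset$, which holds for only finitely many $j$. ∎

**Proposition 5.4.**

*(a) $\operatorname{Fix}\tau^N=V$ for every $N\ne0$. In particular, $\operatorname{rk}V\le n$.*

*(b) If $k\ge2$ and $q_1,\dots,q_k\in Q$, then there are $\theta_1,\dots,\theta_k\in\mathcal A$ with $\operatorname{Fix}\{\theta_1,\dots,\theta_k\}=\operatorname{Fix}_V\{q_1,\dots,q_k\}$.*

*Proof.* Suppose that no vertex at distance three from $v$ is fixed by all members of a set $\Theta\subseteq\mathcal A$. We claim that $\operatorname{Fix}\Theta\le V$. The orbit of $v$ under $\operatorname{Fix}\Theta$ lies in the subtree fixed by $\Theta$, so it is bounded. Hence $\operatorname{Fix}\Theta$ fixes a vertex. That vertex is $v$, because $H\le \operatorname{Fix}\Theta$.

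(a) Let $(v,c,w,c')$ be a geodesic with initial 2-path $\gamma$. Then $\tau^N$ acts on $G_{c'}\le G_w$ as conjugation by $z_\gamma^N\notin G_{c'}$. So it moves $c'$, and the claim applies. The rank bound is (F1).

(b) Put $Q_0=\langle q_1,\dots,q_k\rangle$ and $L=\operatorname{Fix}_VQ_0$. Choose lifts $\varphi_i\in\mathcal A$ of the $q_i$.

*There are finitely many $L$-orbits of 2-paths fixed by all the $\varphi_i$.* Since cyclic vertices have finite valence, it suffices to prove this for neighbours of $v$. The group $V\rtimes Q$ acts on these neighbours, and there are finitely many $V$-orbits. Fix a neighbour $c_0$. Its stabilizer $E$ in $V\rtimes Q$ contains $G_{c_0}$ with finite index.

If $g\in V$ and $Q_0$ fixes $gc_0$, then $q\mapsto g^{-1}qg$ is a homomorphism $Q_0\to E$. Since $E$ is virtually cyclic, there are finitely many such homomorphisms up to conjugation by $G_{c_0}$. Suppose $g$ and $g'$ give conjugate homomorphisms. After changing $g'$ within $g'G_{c_0}$, the element $g'g^{-1}$ commutes with $Q_0$, so it lies in $L$. This proves the finiteness.

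Now put
$$\theta_1=\tau^N\varphi_1,\qquad\theta_2=\tau^{2N}\varphi_2,\qquad\theta_i=\varphi_i\quad(i\ge3).$$
Each $\theta_i$ lifts $q_i$, fixes the same 2-paths as $\varphi_i$, and commutes with the action of $L$ on $T$.

Let $\gamma=(v,c,w)$ represent one of the finitely many orbits above, and put $z=z_\gamma$. Then $\varphi_i(z)=z^{\pm1}$. On $G_w$ we have $\theta_i=\iota_z^{iN}\varphi_i$ for $i=1,2$. If $\varphi_1$ or $\varphi_2$ fixes $z$, apply Lemma 5.3 to it. If both invert $z$, then on $G_w$ we have
$$\theta_1\theta_2=\iota_z^{-N}\varphi_1\varphi_2,$$
and we apply Lemma 5.3 to $\varphi_1\varphi_2$. In either case, for large $N$, no neighbour of $w$ other than $c$ is fixed by both $\theta_1$ and $\theta_2$.

One value of $N$ works for all the representatives. The $\theta_i$ then have no common fixed vertex at distance three from $v$. So their common fixed subgroup lies in $V$, and it equals $L$. ∎

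## 6. Fixed subgroups of rank two

**Proposition 6.1.** *If $\operatorname{rk}H=2$, then $Q$ is trivial.*

We use three results on splittings.

* **(S1)** If a finitely generated group that is not one-ended is a minimal graph of groups with infinite cyclic edge groups, then some vertex group splits freely relative to its incident edge groups. This is Wilton's variant of Shenitzer's theorem [W, Theorem 18].
* **(S2)** Let $V=A_1*\dots*A_j*A_0$ be a nontrivial free product of finitely generated groups. Suppose a finite subgroup of $\operatorname{Out}(V)$ permutes the conjugacy classes of $A_1,\dots,A_j$. Then its preimage in $\operatorname{Aut}(V)$ acts nontrivially on a tree in which $A_1,\dots,A_j$ are elliptic and $V$ has trivial edge stabilizers. This is the Relative Stallings Theorem of Hensel and Kielak [HK, §2].
* **(S3)** An automorphism of a vertex group that agrees with an inner automorphism on each incident edge group extends to the whole group [GL, §2.6].

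*Proof.* Suppose $Q\ne1$. By (F4), $H$ is a proper free factor of $V$. Thus $\operatorname{rk}V\ge3$. Also $V\ne F$, so $T$ is not a point. Let $\mathcal E$ be the $Q$-invariant family of stabilizers of edges at $v$.

A free splitting of a vertex group relative to its incident edge groups induces a free splitting of $F$: refine $T$ and collapse the old edges. The subgroup $H$ is elliptic in no nontrivial free splitting of $F$. This has two consequences:

* the vertex supplied by (S1) is in the orbit of $v$, so $V$ splits freely relative to $\mathcal E$;
* $H$ is elliptic in no nontrivial free splitting of $V$ relative to $\mathcal E$.

Consider the Grushko decomposition of $V$ relative to $\mathcal E$. The factors that contain members of $\mathcal E$ are unique up to conjugacy, so $Q$ permutes their conjugacy classes. By (S2), $V\rtimes Q$ acts nontrivially on a tree $T'$ in which the members of $\mathcal E$ are elliptic and $V$ has trivial edge stabilizers. We may assume there are no inversions. The finite-index subgroup $V$ fixes no point of $T'$, and hence neither does $H$.

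The finite group $Q$ fixes a nonempty subtree of $T'$ pointwise. This subtree is $H$-invariant, so it contains the minimal $H$-subtree $T'_H$. Suppose $e$ and $ge$ are edges of $T'_H$, with $g\in V$. For every $q\in Q$,
$$q(g)e=qgq^{-1}e=ge,$$
so $q(g)=g$. Thus $g\in H$.

Choose an edge $e$ of $T'_H$, and collapse all edges of $T'$ outside the orbit $Ve$. We obtain a one-edge free splitting of $V$. By the previous paragraph, the image of $T'_H$ is a minimal one-edge free splitting of $H$.

Let $p,p'$ be the endpoints of $e$ in the collapsed tree, and let $B,B'$ be their stabilizers in $V$. There are three cases. In each we use $\operatorname{rk}H=2$ and $\operatorname{rk}V\ge3$ to define an automorphism $\sigma$ of $V$.

1. *$p'\notin Vp$.* Then $V=B*B'$ and $H=\langle h\rangle*\langle h'\rangle$, with $1\ne h\in B$ and $1\ne h'\in B'$. One of the factors of $V$, say $B$, is nonabelian. Let $\sigma$ conjugate $B$ by $h$ and fix $B'$ pointwise.
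2. *$p'=tp$ with $t\in H$.* Then $V=B*\langle t\rangle$ and $H=\langle h\rangle*\langle t\rangle$, with $1\ne h\in B$ and $B$ nonabelian. Let $\sigma$ conjugate $B$ by $h$ and fix $t$.
3. *$p'=tp$ with $t\in V$, but $p'\notin Hp$.* Then $V=B*\langle t\rangle$ and $H=\langle h'\rangle*\langle tht^{-1}\rangle$, with $h,h'\in B\smallsetminus\{1\}$. Let $\sigma$ fix $B$ pointwise and send $t$ to $th$.

In each case $\sigma$ has infinite order and fixes $H$ pointwise. It agrees with an inner automorphism on each vertex stabilizer of the splitting, and hence on each member of $\mathcal E$. By (S3) it extends to an element of $\mathcal A$. So $\sigma\in Q$, contradicting the finiteness of $Q$. ∎

## 7. The sharp count and the proof of Theorem B

**Lemma 7.1.** *Let $V$ be any free group of finite rank, let $Q\le\operatorname{Aut}(V)$ be finite, and put $m=\operatorname{rk}V-\operatorname{rk}\operatorname{Fix}Q$. If $k\ge1$ and $m\le2^{k+1}-2$, then $\operatorname{Fix}Q=\operatorname{Fix}\{q_1,\dots,q_k\}$ for some $q_1,\dots,q_k\in Q$.*

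*Proof.* By (F4), realize $Q$ on a finite connected graph with a fixed base vertex $*$. Allow inversions of edges, and choose the graph with as few edges as possible. Then no $Q$-invariant forest contains an edge, since such a forest could be collapsed. An element $q$ fixes an element of $V$ exactly when it fixes every oriented edge of the corresponding reduced loop at $*$.

For each neighbour $x\ne *$ of $*$, divide the edges from $*$ to $x$ into orbits under the stabilizer $Q_x$. Call these orbits *bundles*. Every bundle has size $d\ge2$, since the $Q$-orbit of a singleton bundle would be an invariant star. In particular, every edge at $*$ that is fixed by $Q$ is a loop. These loops form a basis of $\operatorname{Fix}Q$.

Let $\mathcal S$ be the set of proper subgroups of $Q$ that occur as stabilizers of oriented edges starting at $*$. If a subset of $Q$ lies in no member of $\mathcal S$, then its fixed subgroup is $\operatorname{Fix}Q$. We claim that
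$$\sum_{D\in\mathcal S}\frac1{[Q:D]}\le\frac m2.\tag{2}$$
The contributions to the sum are as follows.

* A loop not fixed by $Q$ contributes at most $1/2$, since its two orientations have the same stabilizer.
* A bundle of size $d=2$ contributes at most $1/2=(d-1)/2$, since its two edges have the same stabilizer.
* A bundle of size $d\ge3$ contributes at most $d\cdot\frac1d\le(d-1)/2$.

Deleting all loops at $*$, and all but one edge of each bundle, leaves the graph connected. So the number of non-fixed loops at $*$, plus the sum of $d-1$ over all bundles, is at most $m$. This proves (2).

Let $\mathcal S'\subseteq\mathcal S$ be nonempty. On average, an element of $Q$ lies in $\sum_{D\in\mathcal S'}1/[Q:D]\le|\mathcal S'|/2$ members of $\mathcal S'$. The identity lies in all of them, so some element lies in strictly fewer than the average number.

By (2), we can therefore choose $q_1$ lying in at most $2^k-2$ members of $\mathcal S$. Applying the same argument to those members, we can choose $q_2$ lying in at most $2^{k-1}-2$ of them, and so on. After $k$ steps no member of $\mathcal S$ contains all the $q_i$. ∎

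### Proof of Theorem B(1)

We keep the assumption made at the end of Section 4 and the notation of Section 5. Let $r=\operatorname{rk}H$.

If $Q$ is trivial, then $H=V=\operatorname{Fix}\tau$ by Proposition 5.4(a). So assume $Q\ne1$. Then $r\ge3$ by Proposition 6.1, and $r<\operatorname{rk}V\le n$ by (F4) and Proposition 5.4(a).

*Case $r\le n-2$.* Put $k=\kappa(n,r)\ge2$. Then
$$\operatorname{rk}V-r\le n-r\le2^{k+1}-2.$$
By Lemma 7.1, $H=\operatorname{Fix}_V\{q_1,\dots,q_k\}$ for some $q_i\in Q$. By Proposition 5.4(b), $H$ is the common fixed subgroup of $k$ automorphisms of $F$.

*Case $r=n-1$.* Lemma 7.1 gives $q\in Q$ with $\operatorname{Fix}_Vq=H$, and $q\neq1$. Lift $q$ to $\varphi\in\mathcal A$ and put $\theta_N=\tau^N\varphi$. We use (F5) in the manner of [MV].

Let $K_N$ be the smallest free factor of $\operatorname{Fix}\theta_N$ containing $H$. By (F5), $K_N=K_{N'}$ for some $N\ne N'$. This subgroup is fixed pointwise by $\theta_N\theta_{N'}^{-1}=\tau^{N-N'}$, so it lies in $V$. It therefore lies in $\operatorname{Fix}_Vq=H$. Thus $H$ is a free factor of $\operatorname{Fix}\theta_N$.

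Let $d$ be the order of $q$. Then $\operatorname{Fix}\theta_N^d$ contains $V$, so $\theta_N$ restricts to a nontrivial finite-order automorphism of $\operatorname{Fix}\theta_N^d$. By (F4) and (F1),
$$\operatorname{rk}\operatorname{Fix}\theta_N<\operatorname{rk}\operatorname{Fix}\theta_N^d\le n.$$
Since the free factor $H$ has rank $n-1$, it equals $\operatorname{Fix}\theta_N$. ∎

### Proof of Theorem B(2)

Let $3\le r\le n-2$ and $k=\kappa(n,r)$. If $k=2$, put $n_0=5$ and let $H_0\le F_{n_0}$ be the subgroup of Proposition 3.1. If $k\ge3$, put $n_0=2^k+2$ and let $H_0$ be the subgroup of Proposition 3.2. In both cases $n\ge n_0+(r-3)$.

The subgroup $H_0$ is not the common fixed subgroup of $k-1$ endomorphisms of $F_{n_0}$. So part (1) gives $\kappa(n_0,\operatorname{rk}H_0)\ge k$, and this forces $\operatorname{rk}H_0=3$.

Write $F_n=F_{n_0}*F_{r-3}*F''$. Extend the automorphisms defining $H_0$ by the identity on $F_{r-3}$ and by inversion of a basis of $F''$. Their common fixed subgroup is $H=H_0*F_{r-3}$. It has rank $r$ and meets $F_{n_0}$ in $H_0$.

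By Proposition 3.1 or 3.2, any $k-1$ endomorphisms of $F_n$ that fix $H$ pointwise have a common fixed element in $F_{n_0}\smallsetminus H_0$. That element lies outside $H$. ∎
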